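\documentclass[10pt]{article}

\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}


\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\def\ra{\rightarrow}
\def\s{\sigma}
\def\e{\varepsilon}
\def\v{\varphi}
\def\G{\Gamma}
\def\bG{\overline{\Gamma}}
\def\bE{\overline{E}}
\def\bT{\overline{T}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\CS{{\cal S}}
\def\CN{{\cal N}}
\def\HP{{\rm HP}}
\def\St{{\rm St}}

\begin{document}

\title{Simple groups without Engel elements that admit a nil-automorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
A group is an NR-group if its left Engel elements form its locally nilpotent radical. Vilyatser asked (Kourovka Notebook, Problem 2.5) whether an NR-group can have a nil-automorphism which is not locally stable. It is proved that it can. Every countable torsion-free group is embedded in a countable simple group $G$ that has no nontrivial left or right Engel elements but has a nil-automorphism $\s$ of order $2$. In $G\rtimes\langle\s\rangle$, the nontrivial left Engel elements are precisely the conjugates of $\s$. The group is a direct limit of relatively hyperbolic groups. The main step is a lifting theorem for normalizers of finite subgroups under Dehn filling, which is deduced from Smith theory.

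$${\bf Contents}$$
\begin{enumerate}
\item Introduction.
\item Engel elements and locally stable automorphisms.
\item Admissible triples and their extensions.
\item Finite subgroups of Dehn fillings.
\item A simple NR-group with a nil-automorphism that is not locally stable.
\end{enumerate}
\end{abstract}


\section{Introduction}

Throughout, groups act on sets and complexes on the left; $x^y:=y^{-1}xy$ and $[x,y]:=x^{-1}x^y$; $[x,{}_1y]:=[x,y]$ and $[x,{}_{n+1}y]:=[[x,{}_ny],y]$; a {\em $2$-element} is an element of order $2^k$ for some $k\geq 0$; $N_G(T)$ and $C_G(T)$ are the normalizer and the centralizer of a subgroup $T$ of a group $G$; $\HP(G)$ is the {\em Hirsch--Plotkin radical} of $G$, its largest locally nilpotent normal subgroup;
$$L(G):=\{u\in G\, |\, \mbox{for each $x\in G$ there is $n\geq 1$ with } [x,{}_nu]=1\}$$
is the set of {\em left Engel elements}, or {\em nil-elements}, of $G$. An automorphism $\s$ of $G$ is a {\em nil-automorphism} if for each $x\in G$ there is $n\geq 1$ such that $[x,{}_n\s]=1$ in $G\rtimes\langle\s\rangle$.

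One always has $\HP(G)\subseteq L(G)$. Following Plotkin, $G$ is called an {\em NR-group} if equality holds. Equivalently, every inner nil-automorphism of $G$ is locally stable (the definition is recalled in Section \ref{ENG}). In the Kourovka Notebook \cite[Problem 2.5]{Kour}, V.~G.~Vilyatser asked whether this property passes from inner automorphisms to all automorphisms:

\medskip

{\em Can an NR-group have a nil-automorphism that is not locally stable?}

\medskip

The question dates from the 1960s, and we know of no earlier solution. The answer is yes, even for simple groups and automorphisms of order $2$.

\begin{itemize}
\item (Theorem \ref{MAIN}) {\em Every countable torsion-free group embeds in a countable simple group $G$ such that $L(G)=\{1\}$ and $G$ has a nil-automorphism $\s$ of order $2$ which is not locally stable. The left Engel elements of $G\rtimes\langle\s\rangle$ are $1$ and the conjugates of $\s$.}
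\item (Corollary \ref{COR}) {\em There are $2^{\aleph_0}$ pairwise non-isomorphic countable simple NR-groups with a nil-automorphism that is not locally stable. A group with an NR-subgroup of index $2$ need not be an NR-group.}
\end{itemize}

Soluble groups and groups with the maximal condition are NR-groups, by theorems of Gruenberg \cite{Gru} and Baer \cite{Baer}. Both classes are closed under cyclic extensions, so they contain no such example. Golod's groups \cite{Gol} have nil-automorphisms that are not locally stable, but these are inner and the groups are not NR-groups. Another source of Engel elements is the well-known fact that each involution of a $2$-group is left Engel. Bludov applied it to the Grigorchuk group (see \cite{Bar}). The closest earlier construction known to us is that of Mazurov, Olshanskii and Sozutov \cite{MOS}: periodic groups of even period, without nontrivial normal $2$-subgroups, in which any two involutions generate a $2$-group. In these groups {\em all} involutions are left Engel.

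For Vilyatser's problem the involutions have to be separated. If $\s$ is a nil-automorphism of order $2$ then all the commutators $[x,\s]$ are $2$-elements (Lemma \ref{INV}). So $G$ contains involutions, and none of them may be left Engel. We give the commutators finite order one at a time by Dehn filling, and we place each element of $G$ in a free product which is peripheral and therefore survives all later fillings. Taking limits of (relatively) hyperbolic groups in this way is a standard method, see \cite{Olsh,Osin-fill}.

The difficulty is that the orders must be powers of $2$. An element of infinite order may induce an automorphism of odd order on a finite subgroup, and then it cannot be made a $2$-element without collapsing that subgroup. The same obstacle appears in the work of Ivanov \cite{Iva}, Lysenok \cite{Lys} and Coulon \cite{Cou} on Burnside groups of even exponent. Here no common exponent is needed, and the obstacle is removed by the following result.

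\begin{itemize}
\item (Theorem \ref{LIFT}) {\em Let $\G\ra\bG$ be a sufficiently deep Dehn filling of a virtually cyclic peripheral subgroup $E$ along $\langle z^2\rangle$, where $\langle z\rangle$ is infinite and normal in $E$. Let $\bT$ be a finite $p$-subgroup of $\bG$. Then either $N_{\bG}(\bT)$ lies in a conjugate of the image of $E$, or $\bT$ has a lift $T\leq\G$ and every automorphism of $\bT$ induced by $N_{\bG}(\bT)$ is induced by $N_\G(T)$.}
\end{itemize}

Its proof uses the Cohen--Lyndon property of Dehn fillings \cite{Sun} and Smith theory. Locating finite subgroups by means of an acyclic $2$-complex is in the spirit of an argument of Serre, see \cite{Hue}. We do not claim that $G$ is finitely generated, nor that the number $n$ in $[x,{}_n\s]=1$ is independent of $x$. Neither is asked for in the problem.


\section{Engel elements and locally stable automorphisms}\label{ENG}

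This section contains three elementary lemmas. The first produces Engel elements, the second excludes them, and the third is a test for local stability. The first is well known, see \cite{Gru}.

\begin{lemma}\label{INV}
Let $\tau$ be an involution of a group $\G$, let $x\in\G$ and $w=[x,\tau]$.
\begin{enumerate}
\item $w^\tau=w^{-1}$, and $[x,{}_n\tau]=w^{(-2)^{n-1}}$ for all $n\geq 1$.
\item $[x,{}_n\tau]=1$ for some $n$ iff $w$ is a $2$-element.
\end{enumerate}
\end{lemma}

{\it Proof}. 1. The element $w=\tau^x\tau$ is a product of two involutions, so $\tau$ inverts it. Hence $[w^k,\tau]=w^{-2k}$ for all $k\in\Z$, and the formula follows by induction on $n$.

2. This is immediate from statement 1. $\Box$

\begin{lemma}\label{FREE}
Let $S=B*\Z$ where $B\neq 1$, and let $S_0$ be a subgroup of finite index in $S$. Then $L(S_0)=\{1\}$.
\end{lemma}

{\it Proof}. The group $S$ acts on the Bass--Serre tree of the free product with trivial edge stabilizers. Let $1\neq u\in S_0$. If $u$ fixes a vertex then this vertex is unique; let $M$ be its stabilizer. Otherwise $u$ has a unique invariant line, its axis; let $M$ be the stabilizer of this line. In both cases $u\in M$, and uniqueness shows that for all $x\in S$,
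\begin{equation}\label{uxM}
u^x\in M \;\; \Longrightarrow \;\; x\in M.
\end{equation}
The index of $M$ in $S$ is infinite. Indeed, in the first case $M$ is a conjugate of a free factor. In the second case $M$ is virtually cyclic, whereas $S$ has a non-abelian free subgroup. So there is $x\in S_0\backslash M$. Since $[y,u]=(u^y)^{-1}u$, it follows from (\ref{uxM}) that $[y,u]\not\in M$ whenever $y\not\in M$. Therefore $[x,{}_nu]\not\in M$ for all $n$. In particular, none of these commutators is $1$. $\Box$

\medskip

{\bf Locally stable automorphisms}. An automorphism $\s$ of a group $H$ is {\em stable} if $H$ has a finite or transfinite ascending series $(H_\alpha)$ of $\s$-invariant subgroups from $1$ to $H$, with $H_\alpha$ normal in $H_{\alpha+1}$ and $[H_{\alpha+1},\s]\subseteq H_\alpha$ for all $\alpha$. An automorphism $\s$ of $G$ is {\em locally stable} if each finite subset of $G$ lies in a $\s$-invariant subgroup on which $\s$ is stable, see \cite{Plo}. Requiring the series to be finite, or its terms to be normal in $H$, gives stronger conditions. So the automorphisms constructed below fail those conditions too.

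\begin{lemma}\label{STAB}
If $\s$ is a locally stable automorphism of $G$ then the normal subgroup $[G,\s]$ of $G$ is locally nilpotent.
\end{lemma}

{\it Proof}. We work in $G\rtimes\langle\s\rangle$. Let $\s$ be stable on $H\leq G$, with a series $(H_\alpha)$. For $x\in H_{\alpha+1}$ we have $\s^x\in\s H_\alpha$, so $H_\alpha\langle\s\rangle$ is normal in $H_{\alpha+1}\langle\s\rangle$. Thus $\langle\s\rangle$ is ascendant in $H\langle\s\rangle$. By \cite[12.1.4]{Rob}, $\s\in\HP(H\langle\s\rangle)$, and so $[H,\s]$ is locally nilpotent. Every finite subset of $[G,\s]$ lies in $[H,\s]$ for some such $H$. $\Box$


\section{Admissible triples and their extensions}\label{ADM}

In this section we introduce the class of groups in which the construction takes place. We show that it is closed under certain amalgams and HNN-extensions over finite cyclic subgroups (Proposition \ref{EXT}).

\medskip

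{\bf Relatively hyperbolic groups}. Relative hyperbolicity is understood in the sense of Osin \cite{Osin-mem}, so the groups need not be finitely generated. Let $\G$ be hyperbolic relative to a finite family $\CS$ of subgroups. An element of $\G$ is {\em parabolic} if it is conjugate to an element of a member of $\CS$. It is {\em loxodromic} if it has infinite order and is not parabolic. We use the following facts.

\medskip

(R1) If $S\in\CS$ and $x\in\G\backslash S$ then $S\cap S^x$ is finite \cite[Proposition 2.36]{Osin-mem}.

(R2) Adding a finite subgroup to $\CS$, or deleting one from it, preserves relative hyperbolicity \cite{Osin-mem,Osin-el}.

(R3) Each loxodromic element $g$ lies in a unique maximal virtually cyclic subgroup $E(g)$, and $\G$ is hyperbolic relative to $\CS\cup\{E(g)\}$ \cite[Theorem 4.3 and Corollary 1.7]{Osin-el}.

(R4) Let $C$ be a finite subgroup of $\G$. For any group $B$ containing $C$, the amalgam $\G*_CB$ is hyperbolic relative to $\CS\cup\{B\}$. An HNN-extension of $\G$ with finite associated subgroups is hyperbolic relative to $\CS$. In view of (R2), these are special cases of the combination theorems of \cite{Osin-am}; see \cite{Dah} for finitely generated groups.

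\medskip

{\it Definition}. Let $\G$ be a countable group, $\e:\G\ra\{\pm1\}$ a homomorphism and $\CS$ a finite family of subgroups of $\G$. An element $x\in\G$ is {\em even} if $\e(x)=1$ and {\em odd} otherwise. The triple $(\G,\e,\CS)$ is {\em admissible} if the following conditions hold.

\medskip

(A1) The group $\G$ is hyperbolic relative to $\CS$.

(A2) Each $S\in\CS$ is a free product $B*\Z$ with $B\neq 1$, and $S$ contains no odd involution.

(A3) For each finite subgroup $T$ of $\G$, both $T$ and $N_\G(T)/C_\G(T)$ are $2$-groups.

\medskip

A {\em morphism} $(\G,\e,\CS)\ra(\G',\e',\CS')$ of admissible triples is a group homomorphism $\v:\G\ra\G'$ such that $\e'\v=\e$, $\v$ is injective on every finite subgroup, and $\v$ maps each member of $\CS$ isomorphically onto a member of $\CS'$. A composite of morphisms is a morphism.

\begin{lemma}\label{ODD}
Let $(\G,\e,\CS)$ be admissible and let $\tau\in\G$ be an odd involution. If $w$ is parabolic and $w^\tau=w^{\pm1}$ then $w$ is a $2$-element.
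\end{lemma}

{\it Proof}. After conjugating both elements we may assume that $w\in S\in\CS$. Then $\langle w\rangle\subseteq S\cap S^\tau$. By (A2), $\tau\not\in S$, so $w$ has finite order by (R1). Now apply (A3). $\Box$

\begin{proposition}\label{EXT}
Let $(\G,\e,\CS)$ be admissible. In each of the following cases the triple $(\G',\e',\CS')$ is admissible and the inclusion $\G\ra\G'$ is a morphism.
\begin{enumerate}
\item $\G'=\G*_CB$, where $C$ is a finite cyclic subgroup of $\ker\e$ (possibly trivial) and $B$ is a finite $2$-group containing $C$. The elements of $B$ are even, and $\CS'=\CS$.
\item $\G'=\G*\langle h\rangle$, where $h$ is even and has infinite order, and $\CS'=\CS\cup\{C*\langle h\rangle\}$. Here $C\neq1$ is a finite cyclic subgroup of $\G$ without odd involutions.
\item $\G'=\langle\G,h\, |\, u^h=v\rangle$, where $u,v\in\G$ are involutions with $\e(u)=\e(v)$. The element $h$ is even, and $\CS'=\CS$.
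\end{enumerate}
\end{proposition}

{\it Proof}. In each case $\e$ extends to $\G'$ as stated. In case 2 we have $\G'=\G*_C(C*\langle h\rangle)$. So (A1) follows from (R4) and (R2) in all three cases. Condition (A2) has to be checked only for $C*\langle h\rangle$. Every involution of this group is conjugate to the involution of $C$, which is even.

To prove (A3), let $\G'$ act on the Bass--Serre tree of the given splitting, which in case 2 is the free product $\G*\langle h\rangle$. The vertex stabilizers satisfy (A3), and the edge stabilizers are cyclic $2$-groups. A finite subgroup $T$ of $\G'$ fixes a vertex, so it is a $2$-group. If $T$ fixes an edge then $T$ is a cyclic $2$-group, and its whole automorphism group is a $2$-group. Otherwise the fixed vertex is unique. Then $N_{\G'}(T)$ lies in the stabilizer of this vertex, where (A3) holds. $\Box$


\section{Finite subgroups of Dehn fillings}\label{FILL}

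The purpose of this section is to turn a loxodromic element of an admissible triple into a nontrivial $2$-element while keeping the triple admissible (Corollary \ref{KILL}). We begin with the known results on Dehn filling that we need.

\begin{theorem}\label{DEHN}
Let $\G$ be hyperbolic relative to $\CS\cup\{E\}$. There is a finite subset $F$ of $E\backslash\{1\}$ with the following property. Let $N$ be a normal subgroup of $E$ with $N\cap F=\emptyset$, let $K$ be its normal closure in $\G$, and let $\pi:\G\ra\bG:=\G/K$ be the natural map.
\begin{enumerate}
\item $K\cap E=N$, and $K\cap S=1$ for all $S\in\CS$. The group $\bG$ is hyperbolic relative to the subgroups $\pi(S)$, $S\in\CS$, and $\bE:=\pi(E)$.
\item There is a set $R$ of representatives for the cosets $xEK$ in $\G$ such that $K$ is the free product of the subgroups $xNx^{-1}$, $x\in R$.
\end{enumerate}
\end{theorem}

Statement 1 is \cite[Theorem 1.1]{Osin-fill}, applied with trivial filling kernels in the members of $\CS$; see also \cite{GM}. Statement 2 is the Cohen--Lyndon property, proved by Sun \cite{Sun} for hyperbolically embedded subgroups. The subgroup $E$ is hyperbolically embedded in $\G$ by \cite[Proposition 4.28 and Remark 4.26]{DGO}.

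\medskip

{\bf Lifts of finite subgroups}. A {\em lift} of a subgroup $\bT$ of $\bG$ is a subgroup of $\G$ that $\pi$ maps isomorphically onto $\bT$.

\begin{theorem}\label{LIFT}
In Theorem \ref{DEHN}, suppose that $\G$ is countable and $N=\langle z^2\rangle$, where $\langle z\rangle$ is an infinite cyclic normal subgroup of $E$. Let $p$ be a prime and let $\bT$ be a finite $p$-subgroup of $\bG$.
\begin{enumerate}
\item If $\bT$ has no lift then $N_{\bG}(\bT)$ is contained in a conjugate of $\bE$.
\item Any two lifts of $\bT$ are conjugate by an element of $D:=\pi^{-1}(C_{\bG}(\bT))$.
\item If $T$ is a lift of $\bT$ then $N_{\bG}(\bT)=\pi(N_\G(T))\,C_{\bG}(\bT)$.
\end{enumerate}
\end{theorem}

{\it Proof}. Let $\CN$ be the set of conjugates of $N$ in $\G$. By (R1), $N_\G(N)=E$. So the $\G$-set $\CN$ is isomorphic to $\G/E$, and the $\bG$-set $K\backslash\CN$ is isomorphic to $\bG/\bE$. For $M\in\CN$ put $E_M:=N_\G(M)$. This is a conjugate of $E$, and $K\cap E_M=M$. By Theorem \ref{DEHN}.(2), the group $K$ is free, and it has a basis consisting of generators of representatives of the $K$-orbits in $\CN$, one for each orbit.

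\medskip

{\em Step 1: Two lifts $T_1,T_2$ of $\bT$ that lie in the same subgroup $E_M$ are conjugate under $D$.}

After a conjugation we may assume that $E_M=E$. Each element of $E$ centralizes or inverts $z$. In particular $\pi(z)$ is central in $\bE$, so $z\in D$. For $t\in T_1$, the element of $T_2$ with image $\pi(t)$ has the form $n_tt$ with $n_t\in K\cap E=N$. If $t$ centralizes $z$ then $n_t=1$, because $t$ and $n_tt$ both have finite order. If $t,t'\in T_1$ both invert $z$ then $t^{-1}t'$ centralizes $z$. Hence $(n_tt)^{-1}(n_{t'}t')=t^{-1}t'$, that is, $n_t=n_{t'}$. So there is an integer $j$ such that $n_t=z^{2j}$ for all $t\in T_1$ that invert $z$. Then $n_tt=z^jtz^{-j}$ for every $t\in T_1$, and $T_2=z^jT_1z^{-j}$.

\medskip

{\em Step 2: An acyclic $2$-complex $Y^+$ on which $\bT$ acts.}

The countable group $V:=\pi^{-1}(\bT)$ contains the free group $K$ as a subgroup of finite index. By the theorem of Karrass--Pietrowski--Solitar, Cohen and Scott (see \cite{Sco,DD}), $V$ acts without inversions on a tree $X$ with finite vertex stabilizers. The torsion-free group $K$ acts freely on $X$. So $Y:=K\backslash X$ is a connected graph with fundamental group $K$.

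Each $M\in\CN$ acts by translations on a unique line $\ell_M$ in $X$. For each $M\in\CN$, attach to $X$ the cone over $\ell_M$ with a new apex $c_M$, triangulated by joining $c_M$ to the cells of $\ell_M$. The action of $V$ extends to the resulting $2$-complex $X^+$, with $v\,c_M=c_{vMv^{-1}}$. An element of $V$ that preserves a cell fixes it pointwise. The stabilizer of $c_M$ in $K$ is $M$. Every other cell has a vertex in $X$, so its stabilizer in $K$ is trivial.

Put $Y^+:=K\backslash X^+$. This complex is obtained from $Y$ by attaching one disc for each $K$-orbit in $\CN$. The disc of $M$ is the cone over the circle $M\backslash\ell_M$, and its boundary loop represents a generator of $M$ up to conjugacy in $K$. The classes of these loops form a basis of $H_1(Y;\Z)=K/[K,K]$. So the boundary map $H_2(Y^+,Y;\Z)\ra H_1(Y;\Z)$ is an isomorphism, and $Y^+$ is acyclic.

The group $\bT=V/K$ acts on $Y^+$, and again an element that preserves a cell fixes it pointwise. By Smith's theorem \cite[Section VII.10]{Bro}, the fixed subcomplex of a finite $p$-group acting in this way on a finite dimensional $\F_p$-acyclic complex is $\F_p$-acyclic. Therefore
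$$Z:=(Y^+)^{\bT} \;\; \mbox{is non-empty and connected.}$$

\medskip

{\em Step 3: Cells of $Z$ and lifts of $\bT$.}

Call the vertices of $Y$ {\em ordinary}, and the other vertices of $Y^+$ {\em apices}. No edge joins two apices. Let $e$ be a cell of $Z$ other than an apex, and let $\widetilde e$ be a cell of $X^+$ over $e$. Its stabilizer $\St_V(\widetilde e)$ maps onto $\bT$, since $\bT$ fixes $e$, and it meets $K$ trivially. So it is a lift of $\bT$. Changing $\widetilde e$ conjugates this lift by an element of $K\subseteq D$. Thus $e$ determines a $D$-conjugacy class $[e]$ of lifts.

If an edge $e$ of $Z$ has an ordinary endpoint $y$ then $[e]=[y]$. Indeed, for incident cells $\widetilde e$ and $\widetilde y$ we have $\St_V(\widetilde e)\subseteq\St_V(\widetilde y)$, and both groups have order $|\bT|$. If two edges $e,e'$ of $Z$ share an apex then $[e]=[e']$. Indeed, choose $\widetilde e$ and $\widetilde e'$ with a common endpoint $c_M$. Their stabilizers lie in $E_M$, and Step 1 applies. Since $Z$ is connected, the class $[y]$ is the same for all ordinary vertices $y$ of $Z$.

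\medskip

We can now prove the three statements.

1. If $\bT$ has no lift then, by Step 3, all the cells of $Z$ are apices. By Step 2, $Z$ is then a single apex. The $\bT$-set of apices is $K\backslash\CN\simeq\bG/\bE$. So $\bT$ has exactly one fixed point in $\bG/\bE$. This point is also fixed by $N_{\bG}(\bT)$.

2. A lift $T$ of $\bT$ is a finite subgroup of $V$, so it fixes a vertex $\widetilde y$ of $X$. The image $y$ of $\widetilde y$ lies in $Z$. The lift $\St_V(\widetilde y)$ contains $T$, hence equals $T$. So $T\in[y]$, and this class does not depend on $y$.

3. Let $x\in\G$ with $\pi(x)\in N_{\bG}(\bT)$. Then $T^x$ is a lift of $\bT$. By statement 2, $T^x=T^d$ for some $d\in D$. Hence $x\in N_\G(T)d$. The reverse inclusion is clear. $\Box$

\medskip

Condition (A3) provides a suitable element $z$, and Theorem \ref{LIFT} in turn shows that (A3) survives the filling.

\begin{corollary}\label{KILL}
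Let $(\G,\e,\CS)$ be admissible and let $g\in\G$ be loxodromic. There is a morphism $\pi$ from $(\G,\e,\CS)$ to an admissible triple such that $\pi(g)$ is a nontrivial $2$-element.
\end{corollary}

{\it Proof}. Let $E=E(g)$. By (R3), $\G$ is hyperbolic relative to $\CS\cup\{E\}$. The infinite virtually cyclic group $E$ has a finite normal subgroup $W$ such that $E/W$ is infinite cyclic or infinite dihedral. Let $E^+$ be the preimage of the maximal infinite cyclic subgroup of $E/W$. Then $[E:E^+]\leq2$ and $E^+=W\rtimes\langle a\rangle$ for some $a$ of infinite order.

By (A3), $|W|$ is a power of $2$, and $a^q$ centralizes $W$ for some power $q$ of $2$. So $a^q$ is central in $E^+$. If $r\in E\backslash E^+$ then $(a^q)^r=a^{-q}w$ for some $w\in W$. Hence $r$ inverts $b:=a^{q|W|}$, and $\langle b\rangle$ is normal in $E$. Put
$$z:=b^{2^k}, \qquad N:=\langle z^2\rangle,$$
where $k$ is so large that $N$ contains neither $g$ nor any element of the set $F$ of Theorem \ref{DEHN}. Then $\bE\simeq E/N$ is a finite $2$-group, and $\pi(g)$ is a nontrivial element of it.

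The subgroup $N$ is generated by a square, so $\e$ factors through $\bG$. By Theorem \ref{DEHN}.(1) and (R2), the map $\pi$ is injective on each $S\in\CS$, and $\bG$ is hyperbolic relative to the subgroups $\pi(S)$. This gives (A1) and (A2). The kernel $K$ is free, so $\pi$ is injective on finite subgroups.

It remains to check (A3) for $\bG$. Let $p$ be an odd prime. A subgroup of order $p$ in $\bG$ has no lift, by (A3) for $\G$. By Theorem \ref{LIFT}.(1) it would lie in a conjugate of the $2$-group $\bE$. So there is no such subgroup, and every finite subgroup $\bT$ of $\bG$ is a $2$-group. If $\bT$ has no lift then $N_{\bG}(\bT)$ is itself a $2$-group, by Theorem \ref{LIFT}.(1). If $\bT$ has a lift $T$ then $N_{\bG}(\bT)/C_{\bG}(\bT)$ is a quotient of the $2$-group $N_\G(T)/C_\G(T)$, by Theorem \ref{LIFT}.(3). $\Box$


\section{A simple NR-group with a nil-automorphism that is not locally stable}\label{LIM}

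In this section the operations of Sections \ref{ADM} and \ref{FILL} are combined into one inductive step (Proposition \ref{STEP}). Passing to a direct limit then answers Vilyatser's question (Theorem \ref{MAIN}).

\begin{proposition}\label{STEP}
Let $(\G,\e,\CS)$ be admissible and let $u,v\in\G$. There is a morphism $\v:(\G,\e,\CS)\ra(\G',\e',\CS')$ to an admissible triple such that the following statements hold, where $G':=\ker\e'$.
\begin{enumerate}
\item The element $\v(u)$ is trivial, or an odd involution, or parabolic.
\item If $u$ is even then $\v(u)$ is a product of involutions of $G'$.
\item If $u$ is even and $\v(u)\neq1$ then the normal closure of $\v(u)$ in $G'$ contains an involution.
\item If $u$ and $v$ are involutions and $\e(u)=\e(v)$ then $\v(u)$ and $\v(v)$ are conjugate by an element of $G'$.
\end{enumerate}
\end{proposition}

{\it Proof}. Morphisms preserve parity, take involutions to involutions, and take parabolic elements to parabolic elements. So each of the four statements, once true, stays true when $\v$ is followed by another morphism. It therefore suffices to obtain them one at a time, replacing $u$ and $v$ by their images at each stage. We may assume that $u\neq1$, since otherwise there is nothing to prove.

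1. If $u$ is loxodromic, apply Corollary \ref{KILL}. So we may assume that $u$ is parabolic or has finite order. We are done if $u$ is parabolic or an odd involution. Otherwise $C:=\langle u\rangle$ is a nontrivial cyclic $2$-group. Its involution is even, because it is a square if $|C|\geq4$, and it is $u$ if $|C|=2$. Proposition \ref{EXT}.(2) makes $u$ parabolic.

2. By Proposition \ref{EXT}.(1) with $C=1$, we may pass to $\G*\langle i\rangle$, where $i$ is an even involution. There the element $ui$ has infinite order and is not conjugate to an element of $\G$, so it is loxodromic. By Corollary \ref{KILL}, we may pass to a quotient in which $w:=ui$ is a nontrivial even $2$-element. Now apply Proposition \ref{EXT}.(1) with $C=\langle w\rangle$ and $B=C\rtimes\langle j\rangle$, where the involution $j$ inverts $w$. Then $u=(wj)\cdot j\cdot i$ is a product of three even involutions.

3. Pass again to $\G*\langle i\rangle$ with a new even involution $i$. The element $[u,i]=u^{-1}iui$ is cyclically reduced of length $4$, so it is loxodromic. By Corollary \ref{KILL}, it becomes a nontrivial $2$-element in a quotient. One of its powers is then an involution, and this power lies in the normal closure of $u$ in the subgroup of even elements.

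4. Apply Proposition \ref{EXT}.(3). $\Box$

\begin{theorem}\label{MAIN}
Let $A$ be a countable torsion-free group. There are a countable group $\G$, a subgroup $G$ of index $2$ in $\G$ and an involution $\s\in\G\backslash G$ with the following properties.
\begin{enumerate}
\item The group $G$ is simple. It contains a copy of $A$ and a non-abelian free subgroup.
\item $L(G)=\HP(G)=\{1\}$. In particular, $G$ is an NR-group. The group $G$ has no nontrivial right Engel elements either.
\item $L(\G)=\{1\}\cup\{\s^g\, |\, g\in G\}$.
\item Conjugation by $\s$ is a nil-automorphism of $G$ of order $2$, and it is not locally stable.
\end{enumerate}
\end{theorem}

{\it Proof}. We may assume that $A\neq1$. Put
$$S_*:=A*\Z, \qquad \G_0:=S_**\langle\s\, |\, \s^2=1\rangle, \qquad \CS_0:=\{S_*\},$$
and define $\e_0$ by $\e_0(S_*)=1$ and $\e_0(\s)=-1$. The group $\G_0$ is hyperbolic relative to its two free factors, hence relative to $S_*$ by (R2). Its finite subgroups have order at most $2$, and $S_*$ is torsion-free. So $(\G_0,\e_0,\CS_0)$ is admissible.

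Repeated use of Proposition \ref{STEP} gives a sequence of morphisms
$$(\G_0,\e_0,\CS_0)\ra(\G_1,\e_1,\CS_1)\ra(\G_2,\e_2,\CS_2)\ra\cdots.$$
All the groups are countable, so the steps can be scheduled as follows: for every $m$ and every pair $(u,v)\in\G_m\times\G_m$, there is $n\geq m$ such that the morphism $\G_n\ra\G_{n+1}$ is given by Proposition \ref{STEP} for the images of $u$ and $v$ in $\G_n$.

Let $\G$ be the direct limit of the groups $\G_n$, let $\e:\G\ra\{\pm1\}$ be the limit of the $\e_n$, and let $G:=\ker\e$. The finite subgroups of $\G_n$ and the members of $\CS_n$ embed in $\G$. In particular, $\s$ is an odd involution of $\G$ and $S_*\subseteq G$. Any finite set of equalities that holds in $\G$ already holds in some $\G_n$. So every involution of $\G$ is the image of an involution of some $\G_n$. By Proposition \ref{STEP}.(4), the involutions in $G$ form one $G$-conjugacy class, and so do the involutions in $\G\backslash G$.

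1. The subgroup $S_*$ contains $A$ and a non-abelian free subgroup. By Proposition \ref{STEP}.(3), a nontrivial normal subgroup of $G$ contains an involution, hence all the involutions of $G$. By Proposition \ref{STEP}.(2), these generate $G$. So $G$ is simple.

2. Let $1\neq u\in G$. By Proposition \ref{STEP}.(1), $u$ lies in a subgroup $S$ of $\G$ that is conjugate to the image of a member of some $\CS_n$. So $S\simeq B*\Z$ with $B\neq1$. The subgroup $S\cap G$ has index at most $2$ in $S$. By Lemma \ref{FREE}, $u$ is not a left Engel element of $S\cap G$, hence not one of $G$. Thus $L(G)=\{1\}$, and $\HP(G)\subseteq L(G)$ is trivial too. The inverse of a right Engel element is left Engel \cite[12.3.1]{Rob}, which gives the last assertion.

3. Let $u\in\G$ be neither trivial nor an odd involution. As in the proof of statement 2, $u$ lies in a subgroup $B*\Z$ of $\G$ with $B\neq1$. By Lemma \ref{FREE}, $u\not\in L(\G)$. The odd involutions are the elements $\s^g$, $g\in G$. So it remains to show that $\s\in L(\G)$.

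Let $x\in\G$. Choose a preimage $x_m\in\G_m$ of $x$, and for $n\geq m$ let $w_n$ be the image in $\G_n$ of the even element $[x_m,\s]$. By Proposition \ref{STEP}.(1), $w_n$ is trivial or parabolic for some $n$. The odd involution $\s$ inverts $w_n$, so $w_n$ is a $2$-element by Lemma \ref{ODD}. Hence $[x,\s]$ is a $2$-element of $\G$. By Lemma \ref{INV}.(2), $[x,{}_k\s]=1$ for some $k$.

4. By statement 3, conjugation by $\s$ is a nil-automorphism of $G$. Let $1\neq s\in S_*$. If $\s$ commuted with $s$ in $\G$, it would do so in some $\G_n$. This contradicts Lemma \ref{ODD}, because $s$ is parabolic in $\G_n$ and has infinite order. So the automorphism has order $2$, and $[G,\s]$ is a nontrivial normal subgroup of $G$. By statement 1, $[G,\s]=G$, and this group is not locally nilpotent. By Lemma \ref{STAB}, the automorphism is not locally stable. $\Box$

\begin{corollary}\label{COR}
\begin{enumerate}
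\item There are $2^{\aleph_0}$ pairwise non-isomorphic countable simple NR-groups that have a nil-automorphism which is not locally stable.
\item A group with an NR-subgroup of index $2$ need not be an NR-group.
\end{enumerate}
\end{corollary}

{\it Proof}. 1. There are $2^{\aleph_0}$ pairwise non-isomorphic finitely generated torsion-free groups \cite{Hall}. By Theorem \ref{MAIN}, each of them embeds in a group of the required kind. A countable group has only countably many finitely generated subgroups.

2. In Theorem \ref{MAIN}, $\s\in L(\G)$. If $\s$ belonged to $\HP(\G)$ then so would every element of $[G,\s]=G$, but $G$ is not locally nilpotent. $\Box$


\end{document}
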